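# Twin-Width Four Is Universal, and Three Is Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order transductions preserve bounded twin-width, but not its value. Bonnet, Bourneuf, Geniet and Thomassé showed that the graphs of some fixed twin-width already transduce every class of bounded twin-width. We determine the least such value. We prove that (1) a graph of twin-width $d$ with no $K_{t,t}$ subgraph has twin-width at most 4 once every edge is subdivided at least $4(d+3)t$ times, and (2) the classes of graphs of twin-width at most $0,1,2,\dots$ form exactly four levels under transductions, the last of which is reached at twin-width 4. Our main tool is a version of the centipedes of Balabán, Ganian and Rocton that withstands an unbounded number of contractions.

## 1 Introduction

Much of the interest in twin-width comes from its behavior under first-order logic. Bounded twin-width is preserved by *transductions*, the transformations that color a graph and then redefine its edges by a first-order formula [10]. Some older width measures are even generated by a single class: for instance, the classes of bounded clique-width are exactly the transductions of tree orders [13]. Bonnet, Nešetřil, Ossona de Mendez, Siebertz and Thomassé [12] showed that the classes of bounded twin-width are the transductions of pattern-avoiding permutations, where the pattern depends on the class. Bonnet, Bourneuf, Geniet and Thomassé [5] removed this dependence. Their results give a universal constant $c$ such that the graphs of twin-width at most $c$ transduce every class of bounded twin-width. They also proved that a bounded number of subdivisions brings any sparse graph of bounded twin-width below a universal constant.

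This leaves open where the collapse takes place. The natural guess is 4; we recall it being suggested by authors of [5], and claim no credit for it. Indeed, subdividing every edge of an $n$-vertex graph at least $2\log n$ times gives twin-width at most 4 [4], and no amount of subdividing guarantees twin-width 3 [1]. However, a transduction can only follow paths of bounded length, so subdivisions that grow with $n$ are of no use here.

**Contribution.** We show that the guess is correct for both subdivisions and transductions. Our first result concerns sparse graphs.

**Theorem 1.** *Let $t\ge2$, and let $G$ be a graph of twin-width at most $d$ with no $K_{t,t}$ subgraph. Every graph obtained by subdividing each edge of $G$ at least $4(d+3)t$ times has twin-width at most 4.*

The value 4 is optimal by [1]. The number of subdivisions is linear in $d$, whereas the bound in [5] is derived from a factorization theorem with a doubly exponential number of factors.

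For our second result, let $\mathscr T_d$ be the class of graphs of twin-width at most $d$. We write $\mathscr C\sqsubseteq\mathscr D$ if $\mathscr C$ is a transduction of $\mathscr D$. We write $\equiv$ if this holds in both directions, and $\sqsubset$ if the converse fails.

**Theorem 2.** *A class of graphs has bounded twin-width if and only if it is a transduction of $\mathscr T_4$. Moreover,*
$$\mathscr T_0\equiv\mathscr T_1\ \sqsubset\ \mathscr T_2\ \sqsubset\ \mathscr T_3\ \sqsubset\ \mathscr T_4\equiv\mathscr T_5\equiv\mathscr T_6\equiv\cdots$$

The part $\mathscr T_0\equiv\mathscr T_1\sqsubset\mathscr T_2$ follows directly from known results. To our knowledge, the collapse at 4 and the other two separations are new. The table below summarizes the hierarchy.

| Twin-width | A class first transduced at this level | Property of every class transduced at this level |
|---|---|---|
| 0 and 1 | cographs | bounded clique-width |
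| 2 | unit interval graphs | red graphs of bounded bandwidth suffice |
| 3 | butterflies | red graphs of bounded degree and treewidth suffice |
| 4 and more | cubic expanders of bounded twin-width | bounded twin-width |

**Proof Overview and Techniques.** We start from an idea of Balabán, Ganian and Rocton [2], developed further in [3]. They study graphs made of a small core and long dangling paths, and keep only a few *checkpoints* of an optimal contraction sequence. At each checkpoint, the paths are zipped into *centipedes*: red gadgets of maximum degree 3 with one leg for each connection of a piece of the core. Red degree 4 is enough to rearrange the centipedes from one checkpoint to the next. Each rearrangement shortens the paths, which is affordable because there are few checkpoints.

In our setting the core is the whole graph, every contraction is a checkpoint, and the paths have constant length. We therefore cannot use up any length at all. The obstacle is that zipping cannot be undone, so a branching point that has moved away from the core never comes back.

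In Section 3 we overcome this by planning the centipedes *backwards in time*, starting from the one-vertex trigraph. In this direction legs appear and disappear, and the position vacated by one leg can be given to a later one. We obtain subcubic trees whose depth depends only on the number of legs. Section 4 turns this plan into contractions of width 4, and Section 5 derives Theorem 1.

Section 6 proves Theorem 2. For the collapse, we apply the same tools to a system of paths joining two linear orders, which is the encoding of permutations used in [5]. For the separations, we use the recent theorem that bounds on suitable parameters of the red graphs survive transductions [6].

## 2 Preliminaries

Graphs are finite and simple. For partitions $P,Q$ of a set, $P\wedge Q$ denotes their coarsest common refinement. We use the standard fact that a vertex-weighted graph of treewidth at most $p$ has a set of at most $p+1$ vertices whose removal leaves components of at most half the total weight.

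**Twin-Width.** Let $P$ be a partition of $V(G)$. Two distinct parts are *neighbors* if some edge joins them. They are joined by a *black* edge if all edges between them are present, and by a *red* edge if some but not all are present. Parts not joined by a red edge are *homogeneous*. The *degree* of a part is its number of neighbors, and the *red graph* consists of the parts and the red edges.

A *contraction sequence* goes from the partition into singletons to $\{V(G)\}$, merging two parts at a time. Its *width* is the maximum degree of its red graphs, and the *twin-width* of $G$ is the least width of such a sequence. More generally, for a graph parameter $p$, let $p^\downarrow(G)$ be the least $k$ such that $p$ is at most $k$ on all red graphs of some contraction sequence of $G$ [9, 11].

**Transductions.** A *transduction* takes a bounded number of copies of a structure, linking the copies of each element. It colors them arbitrarily with a bounded number of colors, and defines the domain and relations of the output by fixed first-order formulas. We have $\mathscr C\sqsubseteq\mathscr D$ if one transduction can produce every member of $\mathscr C$ from some member of $\mathscr D$. This relation is transitive.

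A *permutation* is a set with two linear orders. It *avoids* a permutation $\pi$ if no subset induces a copy of $\pi$.

**Known Results.** We rely on the following statements.

**Fact 3** ([10, 12]). *Every transduction of a class of bounded twin-width has bounded twin-width. Every class of bounded twin-width is, for some $\pi$, a transduction of the class of permutations avoiding $\pi$.*

**Fact 4** ([17]). *For every permutation $\pi$ there is an integer $c\ge1$ such that every $M\times M$ zero-one matrix with more than $cM$ ones has a submatrix with ones in all positions of the permutation matrix of $\pi$.*

**Fact 5** ([6, Theorems 1.6 and 1.2]).

*(a) Let $p$ be monotone under subgraphs and closed under powers and blowups, meaning that its value on the $r$-th power and on the $r$-fold blowup of $G$ is bounded in terms of $r$ and $p(G)$. If $p^\downarrow$ is bounded on $\mathscr D$ and $\mathscr C\sqsubseteq\mathscr D$, then $p^\downarrow$ is bounded on $\mathscr C$.*

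*(b) If a class excludes some $K_{t,t}$ as a subgraph and has bounded $\mathrm{cutwidth}^\downarrow$, then its $n$-vertex graphs have treewidth $O(n^\beta)$ for some $\beta<1$.*

Part (a) applies to bandwidth. It also applies to the maximum of the maximum degree and the treewidth: in a tree decomposition, replace each vertex by its ball of radius $r$, or by its $r$ copies.

**Fact 6** ([7]). *There are $\varepsilon>0$ and an infinite class $\mathscr E$ of cubic graphs of bounded twin-width such that, in every $G\in\mathscr E$, at least $\varepsilon|S|$ edges leave each set $S$ of at most $|V(G)|/2$ vertices.*

## 3 Growing Centipedes Backwards

Throughout this section, $X$ is a nonempty finite set. Later it will index the paths that we zip together. Time runs in the direction opposite to contraction.

**Definition 7.** A *schedule* on $X$ is a sequence $\mathcal A=(A_0,\dots,A_N)$ of partitions of $X$ such that $A_0=\{X\}$, the parts of $A_N$ are singletons, and each part of $A_i$ is the union of one or two parts of $A_{i+1}$. The indices $0,\dots,N$ are its *checkpoints*.

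We need to describe how the connections of a part evolve along a schedule.

**Definition 8.** Let $\mathcal A,\mathcal B$ be schedules with the same checkpoints such that $B_i$ refines $A_i$ for all $i$. The *legs* of $P\in A_i$ are the parts of $B_i$ contained in $P$. We call $(\mathcal A,\mathcal B)$ an *$s$-pair* if every part has at most $s$ legs and, for each $i<N$, every $P\in A_i$ does one of the following.

- **Split.** We have $P=P_0\cup P_1$ with $P_0,P_1$ disjoint. The parts of $A_{i+1}$ inside $P$ are the nonempty sets $P_j$, and the parts of $B_{i+1}$ inside $P$ are the nonempty sets $L\cap P_j$, where $L$ is a leg of $P$.
- **Grow.** We have $P\in A_{i+1}$. One leg of $P$ is divided in two, and the other legs are unchanged.

A split with $P_1=\emptyset$ changes nothing, and we then call $P$ *idle*. Growth will arise in the following way.

**Observation 9.** *Let $T,H$ be partitions of $X$, let $B=T\wedge H$, and let $A$ refine $T$ and be refined by $B$. Suppose that one part of $H$ is divided in two, $B$ is updated to the new $T\wedge H$, and $A$ is kept. Then every part of $A$ grows or is idle.*

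*Proof.* The legs of a part of $A$ are its nonempty intersections with the parts of $H$. At most one of these is affected. ∎

The next lemma is the heart of the construction. It builds the first segment of all centipedes at all checkpoints at once.

**Lemma 10.** *Let $(\mathcal A,\mathcal B)$ be an $s$-pair with $s\ge3$. There is a schedule $\mathcal C$ such that $(\mathcal A,\mathcal C)$ is a 2-pair and $(\mathcal C,\mathcal B)$ is an $(s-1)$-pair.*

*Proof.* Set $C_0=\{X\}$. We maintain the following invariant: each part of $A_i$ is the union of at most two parts of $C_i$, and each part of $C_i$ is the union of at most $s-1$ parts of $B_i$. We define $C_{i+1}$ separately inside each $P\in A_i$.

First, suppose that $P$ splits into $P_0,P_1$. Intersect each part of $C_i$ inside $P$ with $P_0$ and with $P_1$, and discard empty sets. This is a split of $P$ in $(\mathcal A,\mathcal C)$, and a split of each of these parts in $(\mathcal C,\mathcal B)$. A split never increases the number of legs, so the invariant is preserved.

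Second, suppose that $P$ grows and is the union of two parts of $C_i$. Keep both parts. Then $P$ is idle in $(\mathcal A,\mathcal C)$, while in $(\mathcal C,\mathcal B)$ one of the two parts grows and the other is idle. Together they contain at most $s$ parts of $B_{i+1}$, and each contains at least one. Hence each contains at most $s-1$.

Finally, suppose that $P$ grows and $P\in C_i$. Let its leg $L$ be divided into $L_0,L_1$. Replace $P$ by $P\setminus L_1$ and $L_1$. In $(\mathcal A,\mathcal C)$, the part $P$ grows from one leg to two. In $(\mathcal C,\mathcal B)$, it splits into $P\setminus L_1$ and $L_1$: intersecting with these two sets divides $L$ into $L_0,L_1$ and changes no other leg. The part $L_1$ has one leg, and $P\setminus L_1$ has as many legs as $P$ had before. So the invariant is again preserved.

In every case, each part of $C_i$ is divided into at most two parts. Since $C_N$ refines $A_N$, its parts are singletons. Thus $\mathcal C$ is a schedule. ∎

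Induction on $s$ now gives the complete centipedes.

**Corollary 11.** *For every $s$-pair $(\mathcal A,\mathcal B)$ with $s\ge2$, there are schedules $\mathcal A=\mathcal C^0,\mathcal C^1,\dots,\mathcal C^{s-1}=\mathcal B$ such that each $(\mathcal C^j,\mathcal C^{j+1})$ is a 2-pair.*

At any checkpoint, the parts of these schedules that lie in some $P\in A_i$ form a binary tree whose root is $P$ and whose leaves are the legs of $P$. The depth of this tree does not depend on $N$.

## 4 Zipping

We now convert schedules into contractions. The *bundle of length $\ell$* on $X$ is the disjoint union of paths $x^0x^1\dots x^\ell$, one for each $x\in X$. Its *layer* $j$ is $\{x^j:x\in X\}$, and we identify subsets of a layer with subsets of $X$. Following [2], we call the partition that we aim to reach at a checkpoint its *representative*.

**Lemma 12.** *Let $(\mathcal A,\mathcal B)$ and $(\mathcal A',\mathcal B)$ be $s$-pairs with $s\ge2$, and let $W$ be the bundle of length $\ell=4s-4$. There are partitions $R_0,\dots,R_N$ of $V(W)$ such that:*

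1. *$R_0$ is the partition into layers, and $R_N$ is the partition into singletons;*
2. *$R_i$ divides layer $0$ according to $A_i$, and layer $\ell$ according to $A'_i$;*
3. *$R_i$ can be reached from $R_{i+1}$ by merges during which every part has degree at most 4, and every part in layer $0$ or $\ell$ has degree at most 2.*

*Proof.* Applying Corollary 11 to both pairs gives schedules
$$\mathcal A=\mathcal C^0,\ \dots,\ \mathcal C^{s-1}=\mathcal B,\ \dots,\ \mathcal C^{2s-2}=\mathcal A',$$
where any two consecutive ones form a 2-pair in one of the two orders. Let $R_i$ divide layer $2j$ according to $C^j_i$, and layer $2j+1$ according to the finer of $C^j_i$ and $C^{j+1}_i$. Items 1 and 2 are immediate. Moreover, in every $R_i$:

- (a) a part of an odd layer has exactly one neighbor in each adjacent layer;
- (b) a part of an even layer has at most two neighbors in each adjacent layer.

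To go from $R_{i+1}$ to $R_i$, we first perform all required merges in the odd layers, and then all those in the even layers. We show that every part $Z$ always has at most two neighbors in each adjacent layer. This implies item 3.

Suppose that $Z$ is in an odd layer. It lies inside a part of $R_i$. By (a), its neighbors in an adjacent layer lie inside a single part of $R_i$. That part is the union of at most two parts of $R_{i+1}$, and hence of at most two current parts.

Suppose that $Z$ is in an even layer. During the first phase, $Z$ is a part of $R_{i+1}$ and the odd layers are at least as coarse as in $R_{i+1}$, so (b) for $R_{i+1}$ applies. During the second phase, $Z$ lies inside a part of $R_i$ and the odd layers are divided as in $R_i$, so (b) for $R_i$ applies. ∎

## 5 Establishing Theorem 1

The number of legs will correspond to the degree of a part, rather than to its red degree. In a sparse graph, we can bound this degree for every part with more than one vertex.

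**Lemma 13.** *Let $t\ge2$, let $G$ have twin-width at most $d$ and no $K_{t,t}$ subgraph, and set $D=(d+3)(t-1)$. Then $G$ has a contraction sequence in which, for every non-singleton part $U$, at most $D$ parts (possibly including $U$) contain a vertex adjacent to a vertex of $U$.*

*Proof.* If $G$ has fewer than $t$ vertices, any sequence works. Otherwise, take a sequence of width at most $d$, and call a part *large* if it has at least $t$ vertices. Modify each partition by breaking every part that is not large into singletons.

Consider a large part $U$. Its black neighbors contain at most $t-1$ vertices in total, and each of its red neighbors gives rise to at most $t-1$ parts. So $U$ has at most $(d+1)(t-1)$ neighbors in the modified partition.

Two consecutive modified partitions are either equal, or differ in that one large part $U$ is formed from at most $2(t-1)$ parts. We merge these one pair at a time. Meanwhile, a part inside $U$ has edges to at most $(d+1)(t-1)$ parts outside $U$ and at most $2(t-1)$ parts inside $U$. Every other non-singleton part is large and gains no neighbors, so it has edges to at most $(d+1)(t-1)+1\le D$ parts, counting itself. ∎

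**Theorem 1 (restated).** *Let $t\ge2$, and let $G$ be a graph of twin-width at most $d$ with no $K_{t,t}$ subgraph. Every graph obtained by subdividing each edge of $G$ at least $4(d+3)t$ times has twin-width at most 4.*

*Proof.* We may assume that $G$ has an edge. Orient the edges arbitrarily and let $X=E(G)$. Let $V_0=\{V(G)\},V_1,\dots,V_{n-1}$ be the sequence from Lemma 13, read backwards.

*The schedules.* We maintain five partitions $T,H,B,A,A'$ of $X$, all initially equal to $\{X\}$. We always have $B=T\wedge H$. At the start of round $r$, the following will hold.

- $T$ groups the edges by the part of $V_r$ containing their tail, and $H$ groups them by the part containing their head.
- $A$ is obtained from $T$ by breaking each group that belongs to a singleton of $V_r$ into its parts of $B$. The partition $A'$ is obtained from $H$ in the same way.

Let $V_{r+1}$ divide $U\in V_r$ into $U_0,U_1$. As $U$ is not a singleton, the edges with tail in $U$, if there are any, form one part of $A$. The same holds for heads and $A'$. Round $r$ consists of the following steps.

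1. In $T$ and in $A$, divide the edges with tail in $U$ according to whether their tail is in $U_0$ or $U_1$. Update $B$.
2. In $H$ and in $A'$, do the same for heads. Update $B$.
3. While some part of $A$ has at least two legs and consists of edges with a common tail $v$ such that $\{v\}\in V_{r+1}$, separate one leg from it. Do the same for $A'$ and heads. Each separation is its own step and leaves $B$ unchanged.

After these steps, the two conditions above hold for $r+1$. After the last round, the parts of $A$, $A'$ and $B$ are singletons, because $G$ is simple. Recording these three partitions at the start and after every step gives schedules $\mathcal A,\mathcal A',\mathcal B$.

In $(\mathcal A,\mathcal B)$, every part splits or is idle in steps of type 1 and 3. In step 2, every part grows or is idle by Observation 9. At the start of a round, each part has at most $D$ legs: this follows from Lemma 13 for non-singletons of $V_r$, and the remaining parts have one leg. A round has only one step in which parts can grow, so no part ever has more than $D+1$ legs. Hence $(\mathcal A,\mathcal B)$ is a $(D+1)$-pair. The same argument applies to $(\mathcal A',\mathcal B)$.

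*The contractions.* Let $\ell=4D$. Each subdivided edge has at least $4(d+3)t\ge\ell+1$ inner vertices. On each one, we repeatedly merge the second and third inner parts until $\ell+1$ inner parts remain. All inner parts have degree 2 during this process, and the vertices of $G$ have no red edges.

The inner parts now form the bundle of length $\ell$. Here $x^0$ is a single vertex adjacent to the tail of $x$, and $x^\ell$ is a single vertex adjacent to its head. Some edges of the bundle may be red, which is harmless because Lemma 12 bounds degrees.

We undo the rounds from last to first. When we begin to undo round $r$, the set $V(G)$ is partitioned as $V_{r+1}$. We undo the steps of the round using Lemma 12, and then merge $U_0$ with $U_1$. We check the red degrees while the steps are being undone.

- A part in one of the layers $1,\dots,\ell-1$ has degree at most 4.
- A part in layer $0$ has at most two neighbors in the bundle. The tails of its edges lie in a single part of $V_r$, and hence in at most two parts of $V_{r+1}$. Its degree is thus at most 4. Layer $\ell$ is symmetric.
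- For a non-singleton $Y\in V_{r+1}$, all edges with tail in $Y$ lie in one part of layer $0$, and all edges with head in $Y$ lie in one part of layer $\ell$. So $Y$ has degree at most 2.
- A singleton $\{v\}\in V_{r+1}$ is red-adjacent to a part of layer $0$ only if that part contains an edge with tail $v$ and an edge with another tail. The only possible such part is the one created by undoing step 1. Layer $\ell$ is symmetric, so $\{v\}$ has red degree at most 2.

Merging $U_0$ with $U_1$ then creates a part of degree at most 2. Its neighbors have degree at most 3, and no other part is affected.

When all rounds are undone, the parts are $V(G)$ and the layers, and they form a cycle. We finish by merging neighbors along this cycle. ∎

Gajarský, Pilipczuk and Toruńczyk [14] proved that every stable class of bounded twin-width is a transduction of a class of bounded twin-width with no $K_{t,t}$ subgraph, for some $t$. Since a transduction can undo a fixed number of subdivisions, we obtain:

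**Corollary 14.** *Every stable class of bounded twin-width is a transduction of the class of graphs of twin-width at most 4 with no $K_{2,2}$ subgraph.*

## 6 Establishing Theorem 2

Three tasks remain. We show that $\mathscr T_4$ transduces all pattern-avoiding permutations, that $\mathscr T_3$ does not transduce expanders, and that $\mathscr T_3$ transduces a class which $\mathscr T_2$ does not.

### 6.1 Encoding Permutations

We obtain the required pairs by the greedy argument of Guillemot and Marx [16].

**Lemma 15.** *For every $\pi$ there is $s\ge2$ with the following property. For every permutation $(X,<_1,<_2)$ avoiding $\pi$, there are $s$-pairs $(\mathcal A,\mathcal B)$ and $(\mathcal A',\mathcal B)$ on $X$ such that all parts in $\mathcal A$ are intervals of $<_1$ and all parts in $\mathcal A'$ are intervals of $<_2$.*

*Proof.* Let $c$ be as in Fact 4 and set $s=3c$. Start with $A$ and $A'$ both equal to the partition into singletons. We merge consecutive intervals, maintaining that each part of either partition meets at most $s$ parts of the other.

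Let $M\ge2$ be the larger of the two numbers of parts. Consider the matrix recording which parts of $A$ meet which parts of $A'$. It does not contain $\pi$, since otherwise choosing an element from each relevant intersection would give a copy of $\pi$ in $X$. So it has at most $cM$ ones.

The partition with $M$ parts has $\lfloor M/2\rfloor\ge M/3$ disjoint pairs of consecutive parts. One of these pairs accounts for at most $3c$ ones, and we merge it. This does not increase the count of any other part.

Read the resulting sequence backwards and set $B_i=A_i\wedge A'_i$. A step that divides a part of $A_i$ is a split in $(\mathcal A,\mathcal B)$. In $(\mathcal A',\mathcal B)$, every part then grows or is idle by Observation 9. Steps that divide a part of $A'_i$ are symmetric. ∎

**Proposition 16.** *For every $\pi$, the class of permutations avoiding $\pi$ is a transduction of $\mathscr T_4$.*

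*Proof.* Let $\sigma=(X,<_1,<_2)$ avoid $\pi$. Take the pairs from Lemma 15, and let $\ell=4s-4$. The graph $G_\sigma$ consists of the bundle of length $\ell$ on $X$ and two further layers $X^-=\{x^-:x\in X\}$ and $X^+=\{x^+:x\in X\}$. We add the edge $x^-y^0$ whenever $x\le_1y$, and the edge $x^+y^\ell$ whenever $x\le_2y$.

To recover $\sigma$, give each layer its own color and take layer $0$ as the domain. We have $y\le_1z$ if and only if every neighbor of $y^0$ in $X^-$ is a neighbor of $z^0$. The vertex $y^\ell$ is definable from $y^0$ by following a path through the layers, so $\le_2$ is definable in the same way using $X^+$. These formulas depend only on $\ell$, and hence only on $\pi$.

It remains to contract $G_\sigma$. At checkpoint $i$, we divide the bundle according to $R_i$, the layer $X^-$ according to $A_i$, and the layer $X^+$ according to $A'_i$. To pass from $i+1$ to $i$, we first perform the merges in $X^-$ and $X^+$, and then apply Lemma 12.

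During this transition, every part of $X^-$ or of layer $0$ lies inside an interval of $A_i$. Parts inside different intervals are homogeneous. Each interval contains at most two parts of each of these two layers. Hence a part of $X^-$ has red degree at most 2, and a part of layer $0$ has red degree at most $2+2$. The other end is symmetric, and the remaining parts have degree at most 4.

At checkpoint $0$ the parts form a path, which we contract from one end. ∎

### 6.2 Cubes and Expanders

We first show that width 3 severely restricts the red graphs. The argument is in the spirit of the lower bounds of Ahn, Chakraborti, Hendrey and Oum [1]. By the *cube* we mean the 3-dimensional hypercube.

**Lemma 17.** *No red graph of a contraction sequence of width at most 3 contains a subdivision of the cube.*

*Proof.* Suppose that a red graph contains such a subdivision $K$. We show that the next red graph contains one too. This is a contradiction, as the last red graph has one vertex.

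Let $u,v$ be merged into $w$. Every red edge from $u$ or $v$ to a third part becomes a red edge at $w$, and the red edges not incident to $u$ or $v$ remain. So we are done unless both $u$ and $v$ lie in $K$. In that case they together have at most three neighbors in $K-\{u,v\}$.

From now on, degrees and neighbors refer to $K$. The graph $K$ has no triangle, and its 4-cycles are unsubdivided 4-cycles of the cube. In particular, no 4-cycle contains a vertex of degree 2, and $K$ has no $K_{2,3}$ subgraph.

If $u$ and $v$ are adjacent, they have no common neighbor, so one of them has degree 2. Merging them merely shortens a subdivided edge.

Otherwise, they have at least $\deg u+\deg v-3$ common neighbors. Two vertices of degree 3 would give a $K_{2,3}$. If one of $u,v$ has degree 2, then two common neighbors would give a 4-cycle through it. Hence both have degree 2, and they have exactly one common neighbor $x$. Let $a$ and $b$ be their other neighbors.

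If $x$ has degree 2, replace the path $a\,u\,x\,v\,b$ by $a\,w\,b$. If $x$ has degree 3, then $w$ is adjacent to $a$, $b$ and $x$. We let $w$ replace $x$ as a branch vertex, and $x$ becomes a subdivision vertex. ∎

The cube has maximum degree 3, so every graph containing it as a minor contains a subdivision of it. The cube is also planar, and graphs excluding a fixed planar minor have bounded treewidth [18]. Writing $q$ for the maximum of the maximum degree and the treewidth, we conclude:

**Corollary 18.** *The parameter $q^\downarrow$ is bounded on $\mathscr T_3$.*

Expanders were used to separate reduced parameters from twin-width by Bonnet, Kwon and Wood [11]. We include a proof of the version that we need.

**Lemma 19.** *The parameter $q^\downarrow$ is unbounded on the class $\mathscr E$ from Fact 6.*

*Proof.* Suppose that $q^\downarrow\le p$ on $\mathscr E$. Fix $\delta>0$ with $(2p+4)\delta<\varepsilon/(3+\varepsilon)$, and take $G\in\mathscr E$ with a sufficiently large number $n$ of vertices. In a contraction sequence witnessing $q^\downarrow(G)\le p$, consider the first partition that has a part $U$ of size at least $\delta n$. All its parts have size less than $2\delta n$.

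Call a part *small* if it has at most three vertices. Since $G$ is cubic, small parts have degree at most 9. The other parts have no black edges, and so have degree at most $p$.

A set of at most $n/2$ vertices grows by a factor of at least $1+\varepsilon/3$ when its neighbors are added. Hence there is $r$, depending only on $\varepsilon$ and $\delta$, such that any two sets of size at least $\delta n$ are at distance at most $r$. So all but at most $\delta n$ vertices are within distance $r$ of $U$, and these lie in at most $(p+10)^r$ parts. As $n$ is large, at most $2\delta n$ vertices lie in small parts.

The red graph has treewidth at most $p$. Thus we can remove at most $p+1$ parts so that each remaining red component covers at most $n/2$ vertices of $G$. Let $S$ be the union of these parts and all small parts. Then $|S|\le(2p+4)\delta n$.

Every edge of $G-S$ lies inside a part or joins two red-adjacent parts. So every component of $G-S$ has at most $n/2$ vertices. Counting the edges that leave these components gives $\varepsilon(n-|S|)\le3|S|$, which contradicts the choice of $\delta$. ∎

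### 6.3 Butterflies

The vertices of the *butterfly* $F_h$ are the pairs $(u,w)$ of binary strings with $|u|+|w|=h$. Its edges join $(u,wa)$ to $(ub,w)$ for all $a,b\in\{0,1\}$. It has $(h+1)2^h$ vertices and maximum degree at most 4. The following bound is standard.

**Observation 20.** *The treewidth of $F_h$ is at least $2^{h-1}-1$.*

*Proof.* Let $\lambda$ be the empty string. For strings $u,w$ of length $h$, there is a path from $(\lambda,w)$ to $(u,\lambda)$ that repeatedly deletes the last letter of the second string and appends the next letter of $u$ to the first. Each vertex lies on exactly $2^h$ of these $4^h$ paths.

Let $S$ be a set such that each component of $F_h-S$ contains at most half of the vertices $(\lambda,w)$. For every $u$, at least half of the paths ending in $(u,\lambda)$ meet $S$. Hence $|S|\cdot2^h\ge4^h/2$, and the bound follows. ∎

Our encoding arranges half graphs along a binary tree. It is contracted by the sweep that is used for unit interval graphs in [8].

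**Lemma 21.** *The class of butterflies is a transduction of $\mathscr T_3$.*

*Proof.* Define $G_h$ on the vertex set of $F_h$ by joining $(u,wa)$ to $(ub,w')$ whenever $w\le w'$ lexicographically. Here $w$ and $w'$ necessarily have the same length. The vertices with first coordinate $u$ form the *column* $u$. The columns are the nodes of a binary tree, in which $u$ is the parent of $u0$ and $u1$.

To recover $F_h$, color each vertex $(u,w)$ by $|u|\bmod3$ and by the last letter of $u$, if there is one. The colors distinguish the neighbors of a vertex in its parent column from those in each of its two child columns.

The neighbors of $(u,wa)$ in column $ub$ are the vertices $(ub,w')$ with $w'\ge w$. The neighborhood of $(ub,w')$ in column $u$ grows strictly with $w'$. Therefore, among these vertices, $(ub,w)$ is the one whose neighborhood in its parent column is inclusion-minimal. This defines the edges of $F_h$ by a formula that does not depend on $h$.

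To contract $G_h$, sort its vertices by their second coordinate, using the postorder of the binary tree of strings and breaking ties arbitrarily. A vertex $x$ in column $u$ is then adjacent to a vertex $y$ in column $ub$ exactly when $x$ precedes $y$. Process the vertices in this order, merging each one into the part formed by the earlier vertices of its column, if there are any.

Every processed vertex precedes every unprocessed one, so unprocessed vertices have no red edges. Red edges thus only join the processed parts of a column and its parent, and red degrees are at most 3. In the end the parts form a tree of maximum degree at most 3. We contract it by merging leaves into their neighbors. ∎

### 6.4 Putting Everything Together

**Theorem 2 (restated).** *A class of graphs has bounded twin-width if and only if it is a transduction of $\mathscr T_4$. Moreover, $\mathscr T_0\equiv\mathscr T_1\sqsubset\mathscr T_2\sqsubset\mathscr T_3\sqsubset\mathscr T_4\equiv\mathscr T_5\equiv\cdots$.*

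*Proof.* The first statement follows from Fact 3 and Proposition 16. It gives $\mathscr T_d\equiv\mathscr T_4$ for all $d\ge4$. Clearly $\mathscr T_d\sqsubseteq\mathscr T_{d+1}$ for every $d$.

Suppose that $\mathscr T_4\sqsubseteq\mathscr T_3$. Then $\mathscr E\sqsubseteq\mathscr T_3$, so $q^\downarrow$ is bounded on $\mathscr E$ by Corollary 18 and Fact 5(a). This contradicts Lemma 19.

Suppose that $\mathscr T_3\sqsubseteq\mathscr T_2$. Graphs of maximum degree 2 have bandwidth at most 2. By Lemma 21 and Fact 5(a), butterflies then have bounded $\mathrm{bandwidth}^\downarrow$, and hence bounded $\mathrm{cutwidth}^\downarrow$. They have no $K_{5,5}$ subgraph, so Fact 5(b) bounds their treewidth by $O(n^\beta)$ with $\beta<1$. But their treewidth is $\Omega(n/\log n)$ by Observation 20, a contradiction.

For the bottom of the hierarchy, recall that a class has bounded clique-width if and only if it is a transduction of the class of tree orders [13]. The class $\mathscr T_1$ has bounded clique-width [9]. The class $\mathscr T_2$ does not, since it contains the unit interval graphs [8, 15]. Hence $\mathscr T_1\sqsubset\mathscr T_2$.

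Finally, tree orders are a transduction of $\mathscr T_0$, the class of cographs. Indeed, attach a new leaf to every node of a rooted tree and take the comparability graph, which is a cograph. An original node $u$ is an ancestor of an original node $v$ exactly when $N[v]\subseteq N[u]$. Thus $\mathscr T_1\sqsubseteq\mathscr T_0$. ∎

## 7 Concluding Remarks

Theorems 1 and 2 show that twin-width 4 captures all of bounded twin-width up to transductions, and all of its sparse part up to bounded subdivisions. Both constructions take polynomial time when a contraction sequence of the input graph, or the input permutation, is given. They offer no way of finding such a sequence.

We have not determined the optimal number of subdivisions in Theorem 1. Subdivided cliques show that it must grow at least logarithmically in $d$ and in $t$ [7], while our bound is linear in each. A logarithmic bound would require centipedes that stay balanced through all checkpoints, and Lemma 10 removes only one leg per layer.

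Finally, the two middle levels of the hierarchy still lack a description. Is every class of bounded $\mathrm{bandwidth}^\downarrow$ a transduction of $\mathscr T_2$, and is every class of bounded $q^\downarrow$ a transduction of $\mathscr T_3$?
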